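\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Nearly optimal lower bounds for permutation networks with coding,\\ for universal arithmetic circuits, and for approximate routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation network is a fixed network that can be set to send its $n$ inputs to its $n$ outputs in any order. Shannon showed by counting that it needs about $n\log_2 n$ binary switches. The same count shows that a universal Boolean circuit for size $m$ has order $m\log m$ gates. Both arguments break down when a switch may hold an arbitrary element of a large field, as it does in linear network coding and in arithmetic circuits.

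We prove that, over every field and at every depth, a linear network that realises all permutations has at least $(1-o(1))\,n\log n/\log\log n$ adjustable weights. We deduce that a universal arithmetic circuit for size $m$ has $\Omega(m\log m/\log\log m)$ multiplications. Over the reals, we prove a bound of the same order when only a constant fraction of the outputs have to be correlated with the right inputs. All three bounds are optimal up to the doubly logarithmic factor. The last one comes from a bound on sign patterns in which the depth of the network does not appear.
\end{abstract}

\section{Introduction}

A switch with weight $y$ maps two signals $a$ and $b$ to
\[
a+y(b-a)\qquad\text{and}\qquad b-y(b-a).
\]
For $y=0$ it leaves them in place, and for $y=1$ it exchanges them. Bene\v{s}~\cite{benes} and Waksman~\cite{waksman} connect $(1+o(1))\,n\log_2n$ switches so that every permutation of $n$ signals arises from some choice of the weights. Shannon~\cite{shannon} gives the matching lower bound: $s$ binary switches have $2^s$ settings, so $2^s\ge n!$. Valiant~\cite{valiantuc} builds a universal circuit from such switches. This is one circuit of size $O(m\log m)$ that can be programmed to simulate every circuit of size $m$. His construction works for arithmetic circuits too~\cite{lms}.

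Nothing forces $y$ to be $0$ or $1$. In linear network coding~\cite{acly,km} the weights are arbitrary field elements, and signals may be mixed and later separated again. A universal arithmetic circuit is programmed with field elements. Trainable linear layers such as products of butterfly matrices~\cite{dao} have real weights. Over a field with $q$ elements, counting settings gives only $s\ge\log(n!)/\log q$. This is linear in $n$ once $q\ge n$, and over an infinite field it says nothing. So one has to ask whether a linear number of weights can realise every permutation.

The usual tools do not answer this. Firstly, the network must contain disjoint paths between any two equally large sets of inputs and outputs, but graphs of linear size have this property~\cite{valiantsc}. Secondly, the network coding conjecture of Li and Li~\cite{lili} implies lower bounds of order $n\log n$ for problems of this kind~\cite{afkl}. However, the conjecture is false~\cite{zll}, and linear codes can beat routing by a full logarithmic factor~\cite{gap}. Thirdly, one can use the degree of the outputs as polynomials in the weights, which is at most the depth $d$. The method of Shoup and Smolensky~\cite{ss}, developed for polynomial evaluation, gives
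\[
s=\Omega\Bigl(\frac{n\log n}{\log(2+d/\log n)}\Bigr).
\]
This is optimal at logarithmic depth, but it is linear when $d\ge n^{\Omega(1)}$. The bounds on zero patterns and sign patterns in~\cite{rbg,warren} also lose the logarithm of the degree. We know of no superlinear lower bound for permutation networks or universal circuits over infinite fields that allows arbitrary depth.

We give three such bounds. The first is for exact routing over any field. The second is for universal arithmetic circuits. The third is for real networks that route only approximately. In all three, additions and multiplications by fixed constants are free. Only the adjustable weights, or the multiplications that involve two variables, are counted. Section~\ref{sec:networks} has the definitions.

\begin{theorem}\label{thm:exact}
Let $K$ be a field and $n\ge2$. A linear network over $K$ with $n$ inputs, $n$ outputs and $s$ weights realises at most $(\lceil\log_2n\rceil+1)^s$ permutations. If it realises all of them, then
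\[
s\ge\frac{\log_2(n!)}{\log_2(\lceil\log_2n\rceil+1)}=(1-o(1))\,\frac{n\log n}{\log\log n}.
\]
\end{theorem}

\begin{theorem}\label{thm:universal}
Over every field, an arithmetic circuit that is universal for size $m$ has at least
\[
\Bigl(\frac1{12}-o(1)\Bigr)\frac{m\log m}{\log\log m}
\]
product gates. This holds even if the circuit only has to simulate the quadratic forms $\sum_{i=1}^nx_iz_{\sigma(i)}$, where $n=\lfloor m/2\rfloor$ and $\sigma$ is a permutation.
\end{theorem}

For the third result, say that a real matrix $M$ $\varepsilon$-connects input $i$ to output $j$ if its $j$th row $M_j$ is nonzero and $|M_{ji}|\ge\varepsilon\|M_j\|_2$. On independent inputs of equal variance, this says that output $j$ has correlation at least $\varepsilon$, in absolute value, with input $i$.

\begin{theorem}\label{thm:weak}
Fix $\alpha,\varepsilon\in(0,1]$. Consider a real linear network with $n$ inputs, $n$ outputs and $s$ weights. Suppose that every permutation $\sigma$ has a setting whose transfer matrix $\varepsilon$-connects $i$ to $\sigma(i)$ for at least $\alpha n$ inputs $i$. Then
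\[
s\ge(\alpha-o(1))\,\frac{n\log n}{\log\log n}.
\]
\end{theorem}

These theorems rule out linear size, but they do not determine the exact order. A factor $\log\log n$ separates them from the constructions above, and we have not been able to remove it. Theorem~\ref{thm:weak} is not a consequence of Theorem~\ref{thm:exact}. Its hypothesis is an open condition on the transfer matrix, and the outputs may consist mostly of interference. The weights may also be arbitrarily large and arbitrarily precise.

The proofs share one observation. Each weight is used once when the network is run on one input vector, and about $\log n$ input vectors are enough to identify a permutation. We show that $t$ runs cost a factor polynomial in $t$ for each weight, however deep the network is. For exact routing, a run is represented by a minor of the transfer matrix. A product of $t$ minors has degree at most $t$ in each weight, and a dimension count finishes the proof. Universal circuits reduce to this case by differentiating twice.

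For approximate routing we count sign patterns. Each pattern gives a critical point of an explicit function of the weights. The equations for these points have high degree, so we add the internal signals of the network and of its transpose as unknowns. Every equation then has degree at most one in each of three groups of unknowns, and a multihomogeneous B\'ezout bound applies. Sheshadri~\cite{sh1,sh2} and Kumar and Volk~\cite{kv} use a lifting of this kind, with left and right kernel vectors, to bound determinantal complexity.

Section~\ref{sec:networks} defines networks and circuits, and Section~\ref{sec:counts} gives the two counting theorems. Section~\ref{sec:tests} constructs tests that tell permutations apart, and it turns circuits into networks. Section~\ref{sec:proofs} assembles the main results and discusses their limits. Section~\ref{sec:ai} is a statement on artificial intelligence. The bound on sign patterns is proved in Appendix~\ref{app:signs}, and the random tests are analysed in Appendix~\ref{app:tests}.

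\section{Networks, settings and circuits}\label{sec:networks}

This section fixes the two models of computation.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, and $S_n$ for the permutations of $[n]$. The matrix $P_\sigma$ has a one in each position $(\sigma(i),i)$ and zeros elsewhere. The submatrix of $M$ with rows $I$ and columns $J$ is $M_{I,J}$. The entrywise product of two vectors is $a\circ b$, and $e=\exp(1)$. The base of the logarithm does not affect the asymptotics of $\log n/\log\log n$.

\begin{definition}\label{def:network}
A linear network over a field $K$, with $n$ inputs, $n$ outputs and $s$ weights, consists of matrices $B\in K^{s\times n}$, $C\in K^{n\times s}$ and $D\in K^{n\times n}$, and a strictly lower triangular matrix $T\in K^{s\times s}$. A setting is a vector $y\in K^s$. Put $Y=\diag(y)$. On an input $x\in K^n$, the internal signals $v\in K^s$ are determined by
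\begin{equation}\label{eq:signals}
v=Y(Bx+Tv),
\end{equation}
and the output is $Dx+Cv$. The transfer matrix is therefore
\[
M(y)=D+C(I-YT)^{-1}YB.
\]
The network realises $\sigma\in S_n$ if, for some $y$, the nonzero entries of $M(y)$ are exactly those in the positions $(\sigma(i),i)$.
\end{definition}

In words, the $h$th signal is $y_h$ times a fixed linear combination of the inputs and the earlier signals. Since $YT$ is strictly lower triangular, $\det(I-YT)=1$, and the entries of $M(y)$ are polynomials in $y$.

We record three properties of this model. Firstly, it contains the usual one. Take a directed acyclic graph with $n$ sources, $n$ sinks and $s$ edges. Let each edge carry its weight times the value at its tail, and let each node other than a source add up its incoming edges. Listing the edges in topological order gives a network with $s$ weights. Secondly, adding weights that are connected to nothing does not change the transfer matrices. Thirdly, suppose that the coefficients and weights lie in a nonzero commutative ring, and that some setting gives $P_\sigma$. Reduction modulo a maximal ideal gives a network over a field that realises $\sigma$. Hence Theorem~\ref{thm:exact} also holds over commutative rings.

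\begin{definition}\label{def:circuit}
An arithmetic circuit over $K$ with $\mu$ product gates computes polynomials $p_g=a_gb_g$ for $g=1,\dots,\mu$. Here $a_g$ and $b_g$ are affine combinations, with fixed coefficients in $K$, of the inputs and of $p_1,\dots,p_{g-1}$. Each output is an affine combination of the inputs and of all the $p_g$.

A circuit with one output is universal for size $m$ if it has $m$ data inputs and any number of program inputs, and if it has the following property. Every polynomial in the data inputs that can be computed with $m$ binary additions and multiplications arises by substituting elements of $K$ for the program inputs.
\end{definition}

\section{The two counting ingredients}\label{sec:counts}

We need two bounds on how many different behaviours a network can show. The first is algebraic and holds over every field. The second concerns signs and holds over the reals.

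\subsection{Products of minors}

The minors of a transfer matrix are sums over systems of disjoint paths~\cite{lindstrom}, so no weight occurs twice in a term. In multicast coding, this fact is used to bound the size of the field~\cite{ho}. We use it to bound a dimension.

\begin{theorem}\label{thm:minors}
For a linear network with $s$ weights, the products of $t$ minors of $M(y)$, of any orders, span a space of polynomials of dimension at most $(t+1)^s$.
\end{theorem}

\begin{proof}
Let $I,J\subseteq[n]$ have the same size. Taking the Schur complement of the upper left block, whose determinant is one, gives
\[
\det M(y)_{I,J}=\det\begin{pmatrix}I_s-YT&-YB_{[s],J}\\ C_{I,[s]}&D_{I,J}\end{pmatrix}.
\]
On the right, $y_h$ occurs only in row $h$, and there it occurs with degree at most one. Hence every minor has degree at most one in each weight. A product of $t$ minors then lies in the span of the $(t+1)^s$ monomials whose exponents are all at most $t$.
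\end{proof}

\subsection{Sign patterns}

Fix vectors $x_1,\dots,x_t\in\R^n$. The sign pattern of a real $n\times n$ matrix $M$ on these vectors is the array $b\in\{\pm1\}^{n\times t}$ in which $b_{j\tau}=1$ if and only if $(Mx_\tau)_j>0$.

\begin{theorem}\label{thm:signs}
Consider a real linear network with $n$ inputs, $n$ outputs and $s\ge1$ weights, and fix $x_1,\dots,x_t\in\R^n$. As $y$ ranges over $\R^s$, the matrices $M(y)$ have at most
\[
\Bigl(e^2\,(2t+1)\Bigl(1+\frac{nt}{s}\Bigr)\Bigr)^{s}
\]
sign patterns on $x_1,\dots,x_t$.
\end{theorem}

Warren's theorem~\cite{warren} gives a bound of the same shape, with the degree of the outputs in place of $2t+1$. That degree can be as large as $s$, whereas our $t$ will be logarithmic. Basu and Parida~\cite{bp} give general bounds for sign conditions on a variety in terms of its degree. The proof in Appendix~\ref{app:signs} counts critical points directly and does not use their results.

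\begin{remark}
Let $n=s\ge2$, and take the network whose $h$th output on the input $(\xi_1,\dots,\xi_n)$ is $y_h\xi_1-\xi_2$. On the vectors $x_\tau=(1,\tau,0,\dots,0)$ it has $(t+1)^s$ sign patterns. So for $n=s$ and large $t$, the logarithm of the bound is correct up to a factor $2+o(1)$.
\end{remark}

\section{Telling permutations apart}\label{sec:tests}

Theorems~\ref{thm:minors} and~\ref{thm:signs} are useful when $t$ is small. We now show that a logarithmic $t$ suffices to distinguish permutations, first exactly and then approximately. After that, we reduce circuits to networks.

\subsection{Exact tests}

Let $t=\lceil\log_2n\rceil$. For $1\le\tau\le t$, let $A_\tau$ be the set of those $i\in[n]$ for which the $\tau$th binary digit of $i-1$ is one. For $\sigma\in S_n$ and an $n\times n$ matrix $M$, put
\[
F_\sigma(M)=\prod_{\tau=1}^t\det M_{\sigma(A_\tau),A_\tau}.
\]

\begin{lemma}\label{lem:exacttest}
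Let the nonzero entries of $M$ be exactly those in the positions $(\pi(i),i)$, where $\pi\in S_n$. Then $F_\sigma(M)\ne0$ if and only if $\sigma=\pi$.
\end{lemma}

\begin{proof}
If $\pi(A_\tau)=\sigma(A_\tau)$, then the $\tau$th submatrix has exactly one nonzero entry in each row and each column. Otherwise it has a zero column. Hence $F_\sigma(M)\ne0$ exactly when $\sigma^{-1}\pi$ maps every $A_\tau$ to itself. Such a permutation preserves all binary digits, so it is the identity.
\end{proof}

\subsection{Random tests}

When a matrix is only correlated with a permutation matrix, its minors carry no useful information. We use the signs of its outputs on Gaussian inputs instead. An output that is correlated with an input agrees with its sign noticeably more or less often than half of the time. A logarithmic number of trials narrows that input down to a short list. Appendix~\ref{app:tests} makes this precise and proves the following statement.

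\begin{proposition}\label{prop:tests}
Let $n\ge4$, $0<\varepsilon\le1$, $1\le k\le n$ and $t=\lceil6144\,\varepsilon^{-4}\ln n\rceil$. For each $\sigma\in S_n$, let $M_\sigma$ be a real matrix that $\varepsilon$-connects $i$ to $\sigma(i)$ for at least $k$ inputs $i$. Then there are $x_1,\dots,x_t\in\R^n$ on which the matrices $M_\sigma$ have at least
\[
\frac{k!}{2}\Bigl(\frac{\varepsilon^2}{32}\Bigr)^k
\]
different sign patterns.
\end{proposition}

\subsection{Circuits as networks}

The derivative of a circuit is a linear network, and the point at which it is taken affects only the weights. This is the usual first order expansion, as in~\cite{strassen}.

\begin{lemma}\label{lem:jacobian}
Consider a circuit over $K$ with $\nu$ product gates, $n$ outputs, inputs $x_1,\dots,x_n$, and possibly further inputs. There is a linear network over $K$ with $2\nu$ weights such that, at every point with coordinates in $K$, the Jacobian matrix of the outputs with respect to $x$ is $M(y)$ for some setting $y$.
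\end{lemma}

\begin{proof}
Fix a point $\xi$, and let $d$ denote the differential at $\xi$ in the variables $x$. Put
\[
v_{2g-1}=b_g(\xi)\,da_g,\qquad v_{2g}=a_g(\xi)\,db_g,
\]
so that $dp_g=v_{2g-1}+v_{2g}$. Both $da_g$ and $db_g$ are linear combinations of $dx_1,\dots,dx_n$ and $v_1,\dots,v_{2g-2}$, with coefficients that do not depend on $\xi$. The differentials of the outputs are fixed linear combinations of the $dx_i$ and all the $v_h$. This is a network with input $dx$ and setting $y_{2g-1}=b_g(\xi)$, $y_{2g}=a_g(\xi)$.
\end{proof}

A universal circuit has only one output, so we also need the theorem of Baur and Strassen~\cite{bs}. We include the short proof of the form that we use.

\begin{lemma}\label{lem:gradient}
Let $U$ be computed by a circuit with $\mu$ product gates, and let $z_1,\dots,z_n$ be some of its inputs. Then a circuit with $3\mu$ product gates computes $\partial U/\partial z_1,\dots,\partial U/\partial z_n$.
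\end{lemma}

\begin{proof}
Collect $p_g$, $a_g$ and $b_g$ in vectors $p$, $a$ and $b$, and let $d$ be the differential in the variables $z$. There are constant matrices and vectors with
\[
da=Q\,dp+Q'\,dz,\qquad db=R\,dp+R'\,dz,\qquad dU=c^Tdp+c'^Tdz,
\]
where $Q$ and $R$ are strictly lower triangular. The product rule gives
\[
\bigl(I-\diag(b)Q-\diag(a)R\bigr)\,dp=\bigl(\diag(b)Q'+\diag(a)R'\bigr)\,dz.
\]
Define a vector $\lambda$ of polynomials by $\lambda=c+Q^T(b\circ\lambda)+R^T(a\circ\lambda)$. Multiplying the last display by $\lambda^T$ turns its left side into $c^Tdp$. Hence
\[
\nabla_zU=c'+Q'^T(b\circ\lambda)+R'^T(a\circ\lambda).
\]
The entries of $\lambda$ can be computed in the order $\lambda_\mu,\dots,\lambda_1$. Apart from the original $\mu$ products, this uses only the $2\mu$ products $b_g\lambda_g$ and $a_g\lambda_g$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

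We now apply the counts of Section~\ref{sec:counts} to the tests of Section~\ref{sec:tests}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Sigma$ be the set of permutations that the network realises, and choose a setting $y_\pi$ for each $\pi\in\Sigma$. Consider the polynomials $F_\sigma(M(y))$ for $\sigma\in\Sigma$. By Lemma~\ref{lem:exacttest}, the one with $\sigma=\pi$ is the only one that does not vanish at $y_\pi$. Hence they are linearly independent. Each is a product of $t=\lceil\log_2n\rceil$ minors, so Theorem~\ref{thm:minors} gives $|\Sigma|\le(t+1)^s$. For $\Sigma=S_n$, take logarithms and use $\log(n!)=(1-o(1))\,n\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $n=\lfloor m/2\rfloor$. Call the first $2n$ data inputs $x_1,\dots,x_n,z_1,\dots,z_n$, and set the remaining one, if there is one, to zero. The form $f_\sigma=\sum_ix_iz_{\sigma(i)}$ can be computed with $2n-1$ operations. Hence the universal circuit computes a polynomial $U(x,z,w)$ such that $U(x,z,w_\sigma)=f_\sigma$ for some program $w_\sigma$.

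Let $\mu$ be its number of product gates. By Lemma~\ref{lem:gradient}, one circuit with $3\mu$ product gates computes $\nabla_zU$. At the point $(0,0,w_\sigma)$, the Jacobian matrix of $\nabla_zU$ with respect to $x$ has entries $\partial^2f_\sigma/\partial z_j\partial x_i$, so it equals $P_\sigma$. By Lemma~\ref{lem:jacobian}, a single network with $6\mu$ weights therefore realises every permutation. Theorem~\ref{thm:exact} gives $6\mu\ge(1-o(1))\,n\log n/\log\log n$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Add unconnected weights, if necessary, so that there are $s'=\max(s,n)$ in all. Let $k=\lceil\alpha n\rceil$, and let $t$ be as in Proposition~\ref{prop:tests}. Apply that proposition to the transfer matrices in the hypothesis, and compare with Theorem~\ref{thm:signs}. This gives
\begin{equation}\label{eq:compare}
s'\ln\Bigl(e^2(2t+1)\Bigl(1+\frac{nt}{s'}\Bigr)\Bigr)\ \ge\ \ln(k!)-k\ln\frac{32}{\varepsilon^2}-\ln2\ =\ (\alpha-o(1))\,n\ln n.
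\end{equation}
Since $\varepsilon$ is fixed, $t=O(\ln n)$. Since $s'\ge n$, the logarithm on the left is at most $(2+o(1))\ln\ln n$. Hence $s'\ge(\alpha/2-o(1))\,n\ln n/\ln\ln n$. For large $n$ this exceeds $n$, so $s'=s$. It also shows that $nt/s=O(\ln\ln n)$. The logarithm on the left of~\eqref{eq:compare} is therefore at most $(1+o(1))\ln\ln n$, and the theorem follows.
\end{proof}

Two consequences follow quickly. The first says that the lower bound applies as soon as a network approximates permutations better than the zero matrix does. The second allows nonlinear coding of real messages. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{corollary}\label{cor:more}
Each of the following conditions implies $s=\Omega(n\log n/\log\log n)$.
\begin{enumerate}
\item[(i)] For a fixed $\delta\in(0,1]$, a real linear network with $s$ weights has, for every $\sigma\in S_n$, a setting with $\|M(y)-P_\sigma\|_F^2\le(1-\delta)n$.
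\item[(ii)] A directed acyclic graph has $n$ sources, $n$ sinks and $s$ edges. For every $\sigma\in S_n$, each node other than a source can be given a differentiable real function of its predecessors, so that the graph computes $x\mapsto P_\sigma x$ on a nonempty open set.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), at least $\delta n/2$ rows of $M(y)-P_\sigma$ have squared norm at most $1-\delta/2$. Let $j=\sigma(i)$ be such a row. Then $M_j\ne0$, and the squared distance from the $i$th unit vector to the line through $M_j$ is $1-M_{ji}^2/\|M_j\|_2^2\le1-\delta/2$. So Theorem~\ref{thm:weak} applies with $\alpha=\delta/2$ and $\varepsilon=\sqrt{\delta/2}$.

In (ii), fix a point of the open set. Give each edge the partial derivative of the function at its head with respect to the value at its tail. By the chain rule, the transfer matrix is $P_\sigma$, and Theorem~\ref{thm:exact} applies.
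\end{proof}

These results have the following limits. The gap between $n\log n/\log\log n$ and $n\log n$ remains open. It comes from the logarithmic number of tests, each of which reveals only $O(n)$ bits of the permutation. If messages are vectors of length $r$ and weights are arbitrary $r\times r$ matrices, then counting each entry as a weight loses a factor $r^2$. We therefore prove nothing new for long noncommuting block codes, and nothing for arbitrary functions on a finite alphabet. Finally, our bounds concern one network that has to serve many matrices. They give no lower bound for any single matrix.

\section{Use of artificial intelligence}\label{sec:ai}

An AI system found these proofs and wrote this paper. The proofs have not been checked by a referee or in a proof assistant.

\appendix
\section{Proof of the bound on sign patterns}\label{app:signs}

This appendix proves Theorem~\ref{thm:signs}. We pass from sign patterns to critical points, lift the critical points to a larger space, and count them there.

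\subsection{From patterns to critical points}

There are finitely many sign patterns, and we choose one setting for each. Let $\eta>0$ be smaller than every positive number $(M(y)x_\tau)_j$ that occurs at a chosen setting. Define $nt$ polynomials in $y$ by
\[
G_{j\tau}(y)=(M(y)x_\tau)_j-\eta.
\]
At a chosen setting none of them vanishes, and their signs form the pattern of that setting. Let $\Omega\subseteq\R^s$ be the open set on which no $G_{j\tau}$ vanishes. The signs are constant on each connected component of $\Omega$. Hence the number of patterns is at most the number of components.

Define a rational map $\Psi$, which is regular on $\Omega$, by
\[
\Psi(y)=y-\sum_{j,\tau}\frac{\nabla G_{j\tau}(y)}{G_{j\tau}(y)}.
\]
The next lemma is the standard way to locate the regions of a hypersurface arrangement by a logarithmic potential; see for instance~\cite{bsw}.

\begin{lemma}\label{lem:critical}
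There is $a\in\R^s$ such that every component of $\Omega$ contains a point $y$ at which $\Psi(y)=a$ and the Jacobian matrix of $\Psi$ is invertible.
\end{lemma}

\begin{proof}
By Sard's theorem, the smooth map $\Psi:\Omega\to\R^s$ has a regular value $a$. Consider
\[
\Phi(y)=\sum_{j,\tau}\ln|G_{j\tau}(y)|-\tfrac12\|y-a\|_2^2.
\]
This function tends to $-\infty$ as $y$ approaches a boundary point of $\Omega$. It also tends to $-\infty$ as $\|y\|_2\to\infty$, because the sum is at most a constant times $\ln(2+\|y\|_2)$. Hence $\Phi$ attains a maximum on each component. At such a point $0=\nabla\Phi(y)=a-\Psi(y)$. The Jacobian matrix is invertible there because $a$ is a regular value.
\end{proof}

By the holomorphic inverse function theorem, each of these points is isolated even among the complex solutions of $\Psi(y)=a$.

\subsection{Lifting the critical points}

For each $\tau\in[t]$ we introduce unknown vectors $v_\tau\in\C^s$, $u_\tau\in\C^s$ and $\omega_\tau\in\C^n$. Together with $y\in\C^s$, they are to satisfy
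\begin{align}
v_\tau&=Y(Bx_\tau+Tv_\tau)&&(\tau\in[t]),\label{eq:forward}\\
1&=\omega_{\tau,j}\bigl((Dx_\tau+Cv_\tau)_j-\eta\bigr)&&(\tau\in[t],\ j\in[n]),\label{eq:inverse}\\
u_\tau&=C^T\omega_\tau+T^TYu_\tau&&(\tau\in[t]),\label{eq:backward}\\
y_h-a_h&=\sum_{\tau=1}^tu_{\tau,h}\,(Bx_\tau+Tv_\tau)_h&&(h\in[s]).\label{eq:stationary}
\end{align}
Equation~\eqref{eq:forward} runs the network, and~\eqref{eq:backward} runs its transpose.

\begin{lemma}\label{lem:lift}
The system \eqref{eq:forward}--\eqref{eq:stationary} has at least as many isolated complex solutions as $\Omega$ has components.
\end{lemma}

\begin{proof}
The matrix $I-YT$ is invertible for every complex $y$. Hence~\eqref{eq:forward} determines $v_\tau$ from $y$. Equation~\eqref{eq:inverse} then says that $G_{j\tau}(y)\ne0$ and $\omega_{\tau,j}=1/G_{j\tau}(y)$. Next,~\eqref{eq:backward} says that $u_\tau^T=\omega_\tau^TC(I-YT)^{-1}$. So a solution is determined by its component $y$.

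Let $\mathbf e_h$ be the $h$th unit vector. Differentiating~\eqref{eq:forward} with respect to $y_h$ gives
\[
\frac{\partial v_\tau}{\partial y_h}=(Bx_\tau+Tv_\tau)_h\,(I-YT)^{-1}\mathbf e_h.
\]
Therefore
\[
\sum_j\frac{1}{G_{j\tau}}\frac{\partial G_{j\tau}}{\partial y_h}=\omega_\tau^TC\,\frac{\partial v_\tau}{\partial y_h}=u_{\tau,h}\,(Bx_\tau+Tv_\tau)_h,
\]
and~\eqref{eq:stationary} is equivalent to $\Psi(y)=a$. Thus the projection to $y$ is a continuous bijection from the solutions of the system to the complex solutions of $\Psi(y)=a$ at which no $G_{j\tau}$ vanishes. The preimage of an isolated point under a continuous injection is isolated. The points of Lemma~\ref{lem:critical} therefore lift to distinct isolated solutions.
\end{proof}

\subsection{The count}

We use the multihomogeneous B\'ezout theorem in the following form~\cite{ms}. A short proof for isolated points can be found in~\cite[Appendix~A]{sh2}.

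\begin{lemma}\label{lem:bezout}
Split $N$ complex unknowns into groups of sizes $N_1,\dots,N_c$. Consider $N$ polynomial equations, where the $i$th has degree at most $d_{i\ell}$ in the $\ell$th group. Then the number of isolated solutions is at most the coefficient of $H_1^{N_1}\cdots H_c^{N_c}$ in $\prod_{i=1}^N(d_{i1}H_1+\dots+d_{ic}H_c)$. The system may also have components of positive dimension.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Take $y$ as the first group, all the $v_\tau$ as the second, and all the $u_\tau$ and $\omega_\tau$ as the third. The groups have sizes $s$, $st$ and $st+nt$. The four blocks \eqref{eq:forward}--\eqref{eq:stationary} consist of $st$, $nt$, $st$ and $s$ scalar equations, so there are as many equations as unknowns. Their degrees in the three groups are at most $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ and $(1,1,1)$. By Lemmas~\ref{lem:lift} and~\ref{lem:bezout}, the number of patterns is at most the coefficient $\beta$ of $H_1^sH_2^{st}H_3^{st+nt}$ in
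\[
(H_1+H_2)^{st}\,(H_2+H_3)^{nt}\,(H_1+H_3)^{st}\,(H_1+H_2+H_3)^s.
\]

The number $\beta$ counts the ways to pick one letter from each factor so as to obtain this monomial. First choose the $s$ factors that supply $H_1$. There are $\binom{2st+s}{s}$ ways to do so. Suppose that $r\le s$ of them lie in the first block. The other factors of the first block must supply $H_2$, and the other factors of the third block must supply $H_3$. Exactly $r$ more letters $H_2$ are needed, and they come from the at most $nt+s$ unused factors of the second and fourth blocks. Once these are chosen, every remaining factor supplies $H_3$. Hence
\[
\beta\le\binom{2st+s}{s}\max_{0\le r\le s}\binom{nt+s}{r}\le\bigl(e(2t+1)\bigr)^s\Bigl(\frac{e(nt+s)}{s}\Bigr)^s.
\]
The last step uses $\sum_{r\le s}\binom Nr\le(eN/s)^s$ for $N\ge s$.
\end{proof}

\section{Construction of the random tests}\label{app:tests}

This appendix proves Proposition~\ref{prop:tests}. We begin with a form of the Johnson bound from coding theory.

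\begin{lemma}\label{lem:list}
Let $X_1,\dots,X_n\in\{\pm1\}^t$ satisfy $|\langle X_i,X_{i'}\rangle|\le\varepsilon^2t/32$ whenever $i\ne i'$. Then for each $b\in\{\pm1\}^t$, at most $32/\varepsilon^2$ indices $i$ satisfy $|\langle X_i,b\rangle|\ge\varepsilon t/4$.
\end{lemma}

\begin{proof}
Suppose that there are $\ell\ge1$ such indices. Let $S$ be the sum of the corresponding $X_i$, each with the sign that makes its inner product with $b$ positive. By the Cauchy--Schwarz inequality,
\[
\Bigl(\frac{\ell\varepsilon t}{4}\Bigr)^2\le\langle S,b\rangle^2\le t\,\|S\|_2^2\le t\Bigl(\ell t+\frac{\ell^2\varepsilon^2t}{32}\Bigr).
\]
Hence $\ell\varepsilon^2/32\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tests}]
Choose $x_1,\dots,x_t$ independently from the standard Gaussian distribution on $\R^n$. Let $X_i\in\{\pm1\}^t$ list the signs of their $i$th coordinates. Let $b^\sigma$ be the sign pattern of $M_\sigma$, and let $b^\sigma_j\in\{\pm1\}^t$ be its $j$th row. We use Hoeffding's inequality~\cite{hoeffding} in the following form. The mean of $t$ independent variables with values $\pm1$ exceeds its expectation by $\theta$ or more with probability at most $\exp(-t\theta^2/2)$, and the same holds for falling below it.

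The vectors $X_i$ are independent and uniform. A given pair therefore violates the hypothesis of Lemma~\ref{lem:list} with probability at most $2\exp(-t\varepsilon^4/2048)\le2n^{-3}$. So that hypothesis fails with probability less than $1/n$.

Now fix $\sigma$, and let $M_\sigma$ $\varepsilon$-connect $i$ to $j=\sigma(i)$. For a standard Gaussian vector $x$, the $i$th coordinate of $x$ and the $j$th coordinate of $M_\sigma x$ are jointly Gaussian. Their correlation $\rho$ satisfies $|\rho|\ge\varepsilon$. By Sheppard's formula, the product of their signs has expectation $\frac2\pi\arcsin\rho$, which is at least $\varepsilon/2$ in absolute value. Hence
\begin{equation}\label{eq:seen}
|\langle X_i,b^\sigma_{\sigma(i)}\rangle|\ge\frac{\varepsilon t}{4}
\end{equation}
fails with probability at most $\exp(-t\varepsilon^2/32)\le n^{-2}$. Call $\sigma$ good if~\eqref{eq:seen} holds for at least $k$ inputs $i$. Each $\sigma$ is then good with probability at least $1-1/n$. By Markov's inequality, fewer than half of the permutations are good with probability at most $2/n$.

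Since $3/n<1$, we can fix $x_1,\dots,x_t$ so that Lemma~\ref{lem:list} applies and at least $n!/2$ permutations are good. Fix a pattern $b$. By Lemma~\ref{lem:list}, each row $b_j$ determines a list of at most $32/\varepsilon^2$ inputs. If $\sigma$ is good and $b^\sigma=b$, then $\sigma^{-1}(j)$ lies in the $j$th list for at least $k$ outputs $j$. Such a permutation is specified by $k$ of these outputs, one member of each of their lists, and a bijection between the remaining inputs and outputs. So at most
\[
\binom nk\Bigl(\frac{32}{\varepsilon^2}\Bigr)^k(n-k)!=\frac{n!}{k!}\Bigl(\frac{32}{\varepsilon^2}\Bigr)^k
\]
good permutations have the pattern $b$. Dividing $n!/2$ by this number gives the proposition.
\end{proof}

\end{document}
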